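\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Intersubband Raman spectra of dense double quantum wells\\
with all vertex corrections included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-wavelength intersubband Raman spectra of a double quantum
well with two occupied subbands at high density, starting from the exact
many-body ground state with Coulomb interactions. We prove that, in the
thermodynamic limit, they agree with the spectra of an explicit ladder operator
up to an error that vanishes as a power of the coupling $r_s$. It follows that
the spin density excitation keeps a finite share of the spectral weight and
stays below the single particle band at every occupancy
$\eta=\Delta_{\rm SAS}/E_F$ between a power of $r_s$ and any fixed value below
one. Higher order vertex diagrams therefore cannot make the excitonic shift
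collapse in this regime. At fixed density the vertex parameter $\beta^*$ grows
as $\ln(1/\eta)$ when $\eta$ is reduced, while the depolarization parameter
$\alpha^*$ approaches its electrostatic value. The result is asymptotic and does
not cover the measured samples, for which $r_s\approx1$.
\end{abstract}

\maketitle

Light scattering experiments by Decca {\it et al.}~\cite{decca} on GaAs double
quantum wells (DQWs) showed that the intersubband spin density excitation (SDE)
can no longer be told apart from the single particle excitations (SPE) once the
symmetric and antisymmetric subbands are both densely filled. The excitonic
shift appeared to collapse when the ratio $\eta$ of the subband splitting to the
Fermi energy fell to about $0.1$. Tamborenea and Das Sarma~\cite{tds} computed
the SDE and the charge density excitation (CDE) of these samples in the
time-dependent local density approximation (TDLDA). They found a smooth decrease
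of the shift, and ascribed the missing collapse to vertex diagrams beyond the
ladder series. Nonlocal exchange can be included by solving the ladder
Bethe--Salpeter equation~\cite{ryan,luo}, which improves on the TDLDA for dilute
DQWs~\cite{plaut}, and the charge mode of a bilayer has been expanded in the
difference between intralayer and interlayer interactions~\cite{abedinpour}.
These calculations do not bound the terms they omit. Rigorous results are
available for plasmons in an effective bosonic Hamiltonian~\cite{chn} and in the
linearized Hartree--Fock equation~\cite{dan}, and for the one-particle time
correlation of weakly coupled fermions with short-range forces, at positive
temperature and in four or more dimensions~\cite{mnst}. To our knowledge, none
controls the zero-temperature intersubband response of an extended Coulomb
system.

In this paper we bound all the omitted terms at once, without a diagrammatic
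expansion and without assuming a Fermi liquid. The bound excludes a collapse at
any fixed $\eta<1$ when the density is high enough, and it yields the asymptotic
form of the excitonic and depolarization shifts.

We consider $M$ subbands with real orthonormal envelopes $\phi_a(z)$, confined
to an interval of length $D$. Their energies are $E_1=0$, $E_2=\Delta$, and
$E_a\ge3E_F$ for $a\ge3$. Both low subbands are occupied:
$0<\eta=\Delta/E_F\le\eta_0$, with $\eta_0<1$ fixed. Setting $\hbar=1$, the
Fermi radii are $k_1=\sqrt{2mE_F}$ and $k_2=k_1\sqrt{1-\eta}$. Short distances
in the plane are regularized by a periodic square lattice of unit spacing and
area $A=L^2$, fine enough that $k_1\le1/2$. The dispersion $\epsilon_k$ is
smooth and periodic, equals $k^2/2m$ for $k\le1$, and is at least $1/2m$
elsewhere. With $\lambda=e^2/\varepsilon_s$, where $\varepsilon_s$ is the
dielectric constant, the Hamiltonian is $H=H_0+\lambda V$,
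\begin{align}
H_0&=\sum_{ak\sigma}(\epsilon_k+E_a-E_F)\,c^\dagger_{ak\sigma}c_{ak\sigma},\\
V&=\frac1{2A}\sum_{q}\sum_{abcd}v_{ab,cd}(q)\rho_{ab}(q)\rho_{cd}(-q)
+\sum_{ab}t_{ab}\rho_{ab}(0),
\end{align}
where $\rho_{ab}(q)=\sum_{k\sigma}c^\dagger_{a,k+q,\sigma}c_{bk\sigma}$ and
\begin{equation}
v_{ab,cd}(q)=w(q)\iint dz\,dz'\,\phi_a(z)\phi_b(z)\,e^{-q|z-z'|}\,
\phi_c(z')\phi_d(z')
\equiv\delta_{ab}\delta_{cd}\,w(q)+u_{ab,cd}(q).
\end{equation}
Here $w(q)=2\pi\chi(q)/q$, and $\chi$ is a smooth decreasing cutoff, equal to
$1$ for $q\le1$ and to $0$ for $q\ge2$. The long-range Coulomb tail is kept in
full. The functions $u_{ab,cd}$ are Lipschitz continuous. At $q=0$ we keep their
limiting values and drop $w$, as charge neutrality requires. The bounded real
symmetric matrix $t_{ab}$ holds the donor potential and the subtraction of
self-interactions.

Let $\Psi$ be any ground state of $H$ with $N$ electrons, where
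$N/A\to N_s=(k_1^2+k_2^2)/2\pi$. We take $L\to\infty$ first and then consider
small $\lambda$. Since $r_s$ is proportional to $m\lambda/k_1$, this is the
high-density limit with the structure scaled to the Fermi wavelength. Below,
$o(1)$ refers to $L\to\infty$. Constants $C$ may depend on $m$, $E_F$, $D$, $M$,
$\eta_0$, the higher levels, the bound on $t_{ab}$ and the regularization, but
not on $\lambda$, $\eta$, $L$ or the shape of the envelopes. The letter $p$
denotes an absolute exponent. Both may increase from line to line.

In the backscattering geometry the light excites the lowest intersubband
transition through
\begin{equation}
B_g=\sum_{k\sigma}s_\sigma\,g(k)\,c^\dagger_{2k\sigma}c_{1k\sigma},
\end{equation}
with $s_\sigma=\pm1$ in the spin channel and $s_\sigma=1$ in the charge channel.
The vertex $g$ is smooth, and $g=1$ is the usual choice. In terms of the exact
eigenstates $|n\rangle$ and excitation energies $\omega_n$, define
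\begin{equation}
G_g(z)=\frac1A\sum_n\frac{\omega_n}{\Delta}\,
\frac{|\langle n|B_g\Psi\rangle|^2}{(\omega_n-\Delta)/\lambda-z}.
\end{equation}
At $z=(\omega-\Delta+i\Gamma)/\lambda$, the quantity
${\rm Im}\,G_g/\pi\lambda$ is the Raman spectrum, weighted by oscillator
strength and broadened by $\Gamma$.

We compare it with the ladder operator $h$ of Refs.~\cite{ryan,luo}, taken to
first order in $\lambda$. This acts on functions on the annulus
$\mathcal A=\{k_2<k<k_1\}$. Momentum integrals and inner products carry the
measure $d^2k/(2\pi)^2$, in which $\mathcal A$ has area $n_d/2$, with
$n_d=m\Delta/\pi$. In the spin channel
\begin{align}
h&=\mathcal E-K,\qquad
(Kf)(k)=\int_{\mathcal A}v_{11,22}(k-k')f(k'),\label{h}\\
\mathcal E(k)&=\mathcal E_H+\int_{k'<k_1}(v_{11,11}-v_{12,12})(k-k')
-\int_{k'<k_2}(v_{22,22}-v_{12,12})(k-k').\label{E}
\end{align}
The bounded constant $\mathcal E_H$ collects the Hartree and one-body terms and
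shifts all excitations equally. In the charge channel one adds
$2u_{12,12}(0)|1\rangle\langle1|$ to $h$. Our central result is the following.
{\it There are absolute constants $c,p>0$ such that, in both channels,}
\begin{equation}
\limsup_{L\to\infty}\left|G_g(z)-2\langle g,(h-z)^{-1}g\rangle\right|
\le C\,\frac{\lambda^c}{\eta^2\gamma^p}
\label{main}
\end{equation}
{\it for $0<\lambda\le1$, $0<\eta\le\eta_0$, $0<\gamma={\rm Im}\,z\le1$, and $z$
in any fixed bounded set. The constant $C$ also depends on $g$ and on that set.}

The proof has three steps. We first estimate multiple commutators in the exact
ground state. We then show that on the energy scale $\lambda$ the interaction
reduces to $h$. Finally we construct an approximate solution of the many-body
resolvent equation. The double commutator that we use as a norm is familiar from
the equations-of-motion method~\cite{rowe}, and the construction combines time
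averaging with a first-order transformation of Schrieffer--Wolff
type~\cite{sw}.

For the first step we work on the lattice. A {\it monomial} $b$ is a product of
a bounded number of on-site creation operators and equally many annihilation
operators, in any order, so $\|b\|\le1$. It changes the total occupation $n(y)$
of site $y$ by an integer $\nu_b(y)$. Let $\ell_b$ be the least number of
nearest-neighbor hops that produces this change. A {\it local sum} is an
operator $X=\sum_x\tau_x\sum_b\alpha_b\,b$, where $\tau_x$ is a translation. We
set
\begin{equation}
|X|_r=\sum_b|\alpha_b|(1+\ell_b)^r,\qquad |X|=|X|_{12}.
\end{equation}
Two monomials commute unless they share a site, and $\ell$ is subadditive.
Hence $|[X,Y]|_r\le C|X|_r|Y|_r$. Fourier transformation of smooth functions
gives $|H_0|\le C$ and $|B_f|\le C\|f\|_{C^{14}}$. Applied to
$e^{it\epsilon_k}$, it shows that $X(t)=e^{itH_0}Xe^{-itH_0}$ obeys
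$|X(t)|\le C(1+|t|)^p|X|$.

The interaction has no bounded norm of this kind, so we split off its tail. For
$q_0\le1/2$ let $w_<(q)=\chi(q/q_0)w(q)$. Denote by $W$ and $W_<$ the parts of
$V$ built from $w$ and $w_<$, and put $V_>=V-W_<$. Decompose $w_<$ into the
shells $w_\zeta=[\chi(q/\zeta)-\chi(2q/\zeta)]w$, with
$\zeta=q_0,q_0/2,\dots$. By scaling, their lattice kernels satisfy
\begin{equation}
\sum_x|\nabla^jw_\zeta(x)|\le C\zeta^{j-1}\quad(j=0,1,2),
\qquad\text{so that}\qquad
\sum_x|\nabla\nabla w_<(x)|\le Cq_0,
\label{shell}
\end{equation}
where $\nabla$ is a lattice difference. The shells above $q_0$ contribute
$C/q_0$ to the summed kernel of $w-w_<$. For $u(q)-u(0)=O(q)$ each shell
contributes $C\zeta$, so the kernel of $u$ is summable. All monomials in $V$
have $\ell=0$. Therefore $|V_>|\le C/q_0$ and $\|V-W\|\le CA$.

Let $\Phi$ be the free Fermi sea, and let $\langle\cdot\rangle$ denote the
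expectation in $\Psi$. As a trial state take a plane-wave determinant that
minimizes $H_0$ at the given $N$. Its density fluctuation at any $q\ne0$ is at
most $N$, so its interaction energy is $O(\lambda A)$. Since $W\ge0$,
\begin{equation}
\langle W\rangle\le CA,\qquad
\langle H_0\rangle-\langle H_0\rangle_\Phi\le C\lambda A+o(A).
\label{energy}
\end{equation}
The levels within $\lambda^{1/2}$ of the Fermi energy have density
$O(\lambda^{1/2})$, and every other particle or hole costs at least
$\lambda^{1/2}$. The mean number $N_{\rm ex}$ of particles and holes relative to
$\Phi$ thus obeys $N_{\rm ex}/A\le C\lambda^{1/2}+o(1)$. Now normal order a
monomial with respect to $\Phi$. Each nonconstant term ends with an annihilator
of a particle or hole, or begins with its adjoint. By the Schwarz inequality its
expectation, averaged over translations, is at most $C(N_{\rm ex}/A)^{1/2}$. For
every local sum, then,
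\begin{equation}
A^{-1}\left|\langle X\rangle-\langle X\rangle_\Phi\right|
\le\left[C\lambda^{1/4}+o(1)\right]|X|_0 .
\label{wick}
\end{equation}

The tail enters only through its electric field $F=\nabla(w_<*n)$. The
components of $F$ at all sites are commuting Hermitian operators. The
contribution $F_\zeta$ of one shell satisfies $\|F_\zeta(x)\|\le C$, by
Eq.~(\ref{shell}) and $n\le2M$. It also satisfies
$\sum_xF_\zeta(x)^2\le C\zeta W$, because $q^2w_\zeta^2\le C\zeta w$. With
Eq.~(\ref{energy}) this gives
$A^{-1}\sum_x\langle|F_\zeta(x)|^j\rangle\le C^j\zeta$ for $j\ge2$. Summing over
shells with Minkowski's inequality,
\begin{equation}
A^{-1}\sum_x\langle|F(x)|^j\rangle\le C_j\,q_0 .
\label{field}
\end{equation}

Let $Y$ be any multiple commutator with at most five entries. Suppose that at
least one entry is a local sum $X_i$, and that each of the others is a local sum
or $W_<$. We claim that
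\begin{equation}
A^{-1}|\langle Y\rangle|\le C\prod_i|X_i|,
\quad\text{with a further factor $q_0^{1/2}$ if $W_<$ occurs.}
\label{nested}
\end{equation}
By the Jacobi identity it is enough to start from one $X_i$ and commute the
other entries with it in turn. At each stage we have a translation sum of terms
$F(y_1)\cdots F(y_j)\,b$, whose coefficients we weight by $(1+\ell_b)^r$ as
before. There are two operations to consider.

The operator $W_<$ commutes with the fields, and
\begin{equation}
[W_<,b]=\Big[\sum_y\nu_b(y)(w_<*n)(y)
-\tfrac12\sum_{yy'}\nu_b(y)w_<(y-y')\nu_b(y')\Big]\,b .
\end{equation}
Since $\nu_b$ is a sum of $\ell_b$ elementary dipoles, the first sum consists of
$\ell_b$ field components. The second is a number bounded by $Cq_0\ell_b^2$.
This operation uses up two powers of the weight and supplies either a field or a
factor $q_0$.

A translated monomial $\tau_xb'$ of a local sum gives two contributions. Its
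commutator with $b$ vanishes for all but a bounded number of $x$. Moving it past
a field shifts that field by a number $d_x$, which is a sum of $\ell_{b'}$
second differences of $w_<$. Thus $\sum_x|d_x|\le Cq_0\ell_{b'}$. The sum over
$x$ is bounded in both cases, at the cost of at most $j\le3$ extra powers of
$1+\ell_{b'}$, and a field can be removed only in exchange for a factor $q_0$.

Four operations need no more than the weight $r=12$. If $W_<$ has occurred,
every final term contains a factor $q_0$ or at least one field. Finally,
$|\langle F(y_1)\cdots F(y_j)b\rangle|\le\|F(y_1)\cdots F(y_j)\Psi\|$. By
H\"older's inequality and Eq.~(\ref{field}), the translation average of this is
at most $Cq_0^{1/2}$ for $j\ge1$. This proves Eq.~(\ref{nested}).

For the second step let $\tilde H=H-\langle H\rangle$, which is nonnegative on
$N$-electron states. To a number-conserving operator $X$ we assign the vector
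$|X)=A^{-1/2}\tilde H^{1/2}X\Psi$, with norm $\|X\|_\Psi$. Then
\begin{equation}
\tilde H|X)=|[H,X]),\qquad
(X|Y)+(Y^\dagger|X^\dagger)=A^{-1}\langle[X^\dagger,[H,Y]]\rangle .
\label{form}
\end{equation}
These norms are therefore controlled by commutators, and no information on
long-distance correlations in $\Psi$ is needed. Assume $\lambda\le q_0^2$.
Equations (\ref{wick}), (\ref{nested}) and (\ref{form}) give, for local sums,
\begin{gather}
\|X\|_\Psi+\|[V,X]\|_\Psi\le C|X|,\qquad
\|[W_<,X]\|_\Psi\le Cq_0^{1/4}|X|,\label{norms}\\
(X|Y)+(Y^\dagger|X^\dagger)
=A^{-1}\langle[X^\dagger,[H_0,Y]]\rangle_\Phi
+O(\lambda^{1/4}|X||Y|)+o(1).\label{free}
\end{gather}
The first bound in Eq.~(\ref{norms}) does not involve the splitting of $V$, and
is obtained with $q_0=1/2$.

Because the subbands are parallel, $[H_0,B_f]=\Delta B_f$ for every $f$. Hence
$(\tilde H+\Delta)|B_g^\dagger)=\lambda|[V,B_g^\dagger])$, and
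$\|B_g^\dagger\|_\Psi\le C\lambda/\Delta$. Also $B_f^\dagger\Phi=0$ by the Pauli
principle. Equation (\ref{free}) then yields
\begin{equation}
(B_g|B_f)=2\Delta\langle g,f\rangle
+O\big((\lambda^{1/4}+\lambda/\Delta)|B_f|\big)+o(1).
\label{overlap}
\end{equation}

Now put $Q=[V_>,B_f]$ and, for $T\ge1$, form the time average
$\bar Q=T^{-1}\int_0^Te^{-it\Delta}Q(t)\,dt$. Let $h_>$ be the ladder operator
with $w$ replaced by $w-w_<$. For any smooth $f'$, the operator
$Y=\bar Q-B_{f'}$ satisfies
\begin{equation}
\limsup_{L\to\infty}A^{-1}\langle[Y^\dagger,[H_0,Y]]\rangle_\Phi
\le2\Delta\|h_>f-f'\|^2+C|Q|^2/T .
\label{average}
\end{equation}
To prove this, note that the expectation on the left is the sum of
$\omega|{\rm amplitude}|^2$ over the free excited states contained in $Y\Phi$
and $Y^\dagger\Phi$, where $\omega$ is the excitation energy. The vectors
$Q\Phi$ and $Q^\dagger\Phi$ contain $O(A)$ states with one particle-hole pair
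and amplitude $O(|Q|)$, and $O(A^3)$ states with two pairs and amplitude
$O(|Q|/A)$. Averaging multiplies each amplitude by a factor of modulus at most
$\min(1,2/T|\omega\mp\Delta|)$, with the upper sign for $Q$.

For $Q^\dagger$, the product of $\omega$ and the square of this factor is at
most $2/T$. For single pairs with the particle in a subband $a\ge3$, we have
$\omega-\Delta\ge E_F$. Both contributions are $O(|Q|^2/T)$.

Two-pair states with $|\omega-\Delta|\le E_F$ have all momenta below
$\sqrt3\,k_1$, where the band is parabolic and there is no umklapp. If the holes
have momenta $\mathbf k,\mathbf k'$ and one particle has momentum $\mathbf l$,
then
\begin{equation}
\omega={\rm const}+(\mathbf l-\mathbf k)\cdot(\mathbf l-\mathbf k')/m .
\end{equation}
At fixed $\mathbf l$ and $\mathbf k$, the condition $|\omega-\Delta|\le\xi$
confines $\mathbf k'$ to a strip of width $2m\xi/|\mathbf l-\mathbf k|$. This
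width is integrable in two dimensions, so these states fill a phase-space volume
$O(\xi)$. Integrating the squared averaging factor again gives $O(|Q|^2/T)$.

There remain the states
$|k\sigma\rangle=c^\dagger_{2k\sigma}c_{1k\sigma}\Phi$ with $k\in\mathcal A$.
They have $\omega=\Delta$ and are unaffected by the average. Since
$B_f^\dagger|k\sigma\rangle=s_\sigma f(k)^*\Phi$, their amplitude is
$\langle k\sigma|(V_>-\langle V_>\rangle_\Phi)B_f\Phi\rangle$. By the
Slater--Condon rules,
\begin{equation}
\langle k\sigma|V_>-\langle V_>\rangle_\Phi|k'\sigma'\rangle
=\delta_{kk'}\delta_{\sigma\sigma'}\mathcal E(k)
+A^{-1}\left[u_{12,12}(0)-\delta_{\sigma\sigma'}v_{11,22}(k-k')\right],
\end{equation}
with $w-w_<$ in place of $w$ and with momentum sums in $\mathcal E$. The
amplitude thus tends to $s_\sigma(h_>f)(k)$. This gives the first term of
Eq.~(\ref{average}) and completes its proof.

For the third step, let $h^\delta$ be obtained by smoothing the functions $v$ in
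Eqs.~(\ref{h}) and (\ref{E}) over a momentum range $\delta\ge q_0$. The
smoothing changes them by $O(\delta^{1/2})$ in $L^1$, and $w_<$ has $L^1$ norm
$O(q_0)$. By Young's inequality, $h^\delta$ is within $C\delta^{1/2}$ of both
$h$ and $h_>$. Choose $f=(h^\delta-z)^{-1}g$. The identity
$f=(\mathcal E^\delta-z)^{-1}(g+K^\delta f)$, with the rank-one term included in
$K^\delta$ in the charge channel, extends $f$ smoothly to the whole zone. Since
$\|f\|\le\|g\|/\gamma$, it gives $|B_f|\le C(\delta\gamma)^{-p}$. Define
\begin{equation}
X=i\int_0^T(1-t/T)\,e^{-it\Delta}Q(t)\,dt .
\end{equation}
Integration by parts shows that $[H_0,X]-\Delta X=\bar Q-Q$. Both $|X|$ and
$|\bar Q|$ are at most $CT^p|B_f|/q_0$. With
$\mathcal H=(\tilde H-\Delta)/\lambda$, we obtain the exact equation
\begin{align}
(\mathcal H-z)|B_f+\lambda X)&=|B_g)+|R),\label{resolvent}\\
R&=(\bar Q-B_{zf+g})+[W_<,B_f]+\lambda[V,X]-\lambda zX .\nonumber
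\end{align}
We estimate the first term of $R$ by Eqs.~(\ref{free}) and (\ref{average}),
using $h_>f-zf-g=(h_>-h^\delta)f$, and the others by Eq.~(\ref{norms}). The
result is
\begin{equation}
\limsup_{L\to\infty}\|R\|_\Psi\le\frac{C}{\gamma^p}\left[\delta^{1/2}
+\frac{q_0^{1/4}}{\delta^p}+\frac{T^{-1/2}}{(\delta q_0)^p}
+\Big(\frac{T}{\delta q_0}\Big)^p\lambda^{1/8}\right].
\end{equation}
Set $q_0=\delta^{a_1}$, $T=\delta^{-a_2}$ and $\lambda=\delta^{a_3}$. Choose
$a_1$, $a_2$ and $a_3$ in this order, so large that each term in the bracket is
at most $\delta^{1/2}$ and $\lambda\le q_0^2$. As $\mathcal H$ is Hermitian,
$\|(\mathcal H-z)^{-1}\|\le1/\gamma$, and Eq.~(\ref{resolvent}) gives
\begin{equation}
\Delta\,G_g(z)=(B_g|(\mathcal H-z)^{-1}|B_g)
=(B_g|B_f)+O(\delta^{1/2}\gamma^{-p})+o(1).
\end{equation}
We insert Eq.~(\ref{overlap}) and replace $f$ by $(h-z)^{-1}g$, at a cost
$O(\delta^{1/2}/\gamma^2)$. Division by $\Delta$ proves Eq.~(\ref{main}) for
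small $\lambda$, with $c=1/2a_3$. For $\lambda$ bounded away from zero the
estimate follows from $|G_g|\le C/\Delta\gamma$.

We turn to the consequences. The mode energies are conventionally expressed
through the parameters $\alpha^*$ and $\beta^*$ defined by~\cite{decca,tds}
\begin{align}
E_{\rm CD}^2-E_{\rm SD}^2&=2E_{\rm SP}(n_{\rm S}-n_{\rm AS})\,\alpha^*,\\
E_{\rm SP}^2-E_{\rm SD}^2&=2E_{\rm SP}(n_{\rm S}-n_{\rm AS})\,\beta^* .
\end{align}
By Eq.~(\ref{wick}), the difference of the subband populations is
$n_{\rm S}-n_{\rm AS}=n_d+O(\lambda^{1/4})$. The operator $K$ is compact, so the
essential spectrum of $h$ is the range of $\mathcal E$ on the annulus. The
corresponding energies $\Delta+\lambda\mathcal E(k)$ form the SPE band. By
Eq.~(\ref{main}), they are also the energies seen in the exact response to a
vertex $g$ concentrated near $k$. We measure the excitonic shift from the
{\it lower} edge, $E_{\rm SP}=\Delta+\lambda\mathcal E_{\min}$, which is the
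most demanding test for a collapse.

Write $v=v_{11,22}$. On the annulus, $v_0\le v(q)\le2\pi/q$, where
$v_0=(\pi/k_1)e^{-2k_1D}$. In the spin channel we rearrange the ladder operator
as
\begin{equation}
h=P+\mathcal L,\qquad P=\mathcal E-K1,\qquad
(\mathcal Lf)(k)=\int_{\mathcal A}v(k-k')[f(k)-f(k')].
\end{equation}
The singular part $w$ drops out of $P$, which is the known compensation between
self-energy and vertex terms~\cite{luo}. Hence $P$ is radial and Lipschitz
continuous, and it varies by $O(n_d)$ across the annulus.

Suppose first that $\eta_1\le\eta\le\eta_0$, for some fixed $\eta_1>0$. The
function $K1$, and hence $\mathcal E$, changes by at most $Cs\ln(C/s)$ over a
radial distance $s$. Because $\int_0ds/[s\ln(C/s)]$ diverges, the integral
$I(\kappa)=\int_{\mathcal A}(\mathcal E-\mathcal E_{\min}+\kappa)^{-1}$ tends to
infinity as $\kappa\to0$, uniformly in this range of $\eta$. This is a variant
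of Mahan's argument for excitons in a Fermi sea~\cite{mahan}. Fix $\kappa>0$
with $v_0I(\kappa)\ge1$. The trial function
$f=(\mathcal E-\mathcal E_{\min}+\kappa)^{-1}$ gives
\begin{equation}
\langle f,(h-\mathcal E_{\min}+\kappa)f\rangle\le I-v_0I^2\le0 .
\end{equation}
The bottom of the spectrum is therefore an isolated eigenvalue
$e_{\rm SD}\le\mathcal E_{\min}-\kappa$. The same argument gives an isolated
eigenvalue at each fixed $\eta>0$. Since $v>0$, replacing $f$ by $|f|$ lowers
the energy unless the phase of $f$ is constant. The eigenfunction $f_0$ is thus
positive, unique and radial. Splitting $v$ at a momentum transfer $r$, we find
\begin{equation}
\kappa\|f_0\|^2\le\langle f_0,Kf_0\rangle
\le Cr\|f_0\|^2+(2\pi/r)\langle1,f_0\rangle^2 .
\end{equation}
With $r=\kappa/2C$, this shows that the relative weight of the pole,
$Z=\langle1,f_0\rangle^2/\|1\|^2\|f_0\|^2$, is at least $\kappa^2/C$.

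Suppose next that $\eta$ is small, and put $\Lambda=\ln(1/\eta)$. On radial
functions $v$ acts through its angular average. The logarithmic asymptotics of
the complete elliptic integral gives this average as
\begin{equation}
\bar v(k,k')=\frac{4}{k+k'}\ln\frac{k+k'}{|k-k'|}+O(1),
\end{equation}
where $k$ and $k'$ now denote radii. The annulus has width
$\eta k_1[1/2+O(\eta)]$. It follows that $K1=(n_d/k_1)[\Lambda+O(1)]$, and that
$\bar v\ge(2/k_1)(\Lambda-C)$ throughout the annulus. The operator $\mathcal L$
annihilates constants. For radial $f$ orthogonal to the constants,
\begin{equation}
\langle f,\mathcal Lf\rangle=\frac12\iint\bar v(k,k')\,|f(k)-f(k')|^2
\ge\frac{n_d}{k_1}(\Lambda-C)\|f\|^2 .
\end{equation}
Let $\bar P$ be the mean of $P$ on the annulus. Both $P-\bar P$ and the
charge-channel term have norm $O(n_d)$, which is smaller than this gap by a
factor $O(1/\Lambda)$. Perturbation theory for an isolated eigenvalue gives the
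lowest radial levels of the two channels, and the SPE band, as
\begin{align}
e_{\rm SD}&=\bar P+O(n_d/\Lambda),\qquad
e_{\rm CD}=\bar P+n_d\,u_{12,12}(0)+O(n_d/\Lambda),\label{modes}\\
\mathcal E(k)&=\bar P+(n_d/k_1)[\Lambda+O(1)].\label{band}
\end{align}
Both modes have weight $Z=1-O(\Lambda^{-2})$. Combining the two ranges of
$\eta$, there are constants $\beta_0,Z_0>0$ for which
\begin{equation}
\mathcal E_{\min}-e_{\rm SD}\ge\beta_0n_d,\qquad Z\ge Z_0
\qquad(0<\eta\le\eta_0).
\label{uniform}
\end{equation}

To carry these statements over to the exact spectrum, fix $a>0$ with
$(3p+2)a\le c$ and $a\le1/16$, and let $\lambda^a\le\eta\le\eta_0$. Use
Eq.~(\ref{main}) with $g=1$, $z=e_{\rm SD}+i\gamma$ and $\gamma=\lambda^{3a}$.
It gives $\gamma\,{\rm Im}\,G_1\ge n_d[Z-O(\lambda^{2a})]$. The left side is the
exact distribution of oscillator strength in the variable
$x=(\omega-\Delta)/\lambda$, integrated against
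$\gamma^2/[(x-e_{\rm SD})^2+\gamma^2]$. This function never exceeds one, and it
is below $\lambda^{2a}$ for $|x-e_{\rm SD}|>\lambda^{2a}$. By
Eq.~(\ref{overlap}), the total strength is $n_d[1+O(\lambda^{2a})]$. Hence a
fraction at least $Z-O(\lambda^{2a})$ of the exact strength lies within
$\lambda^{1+2a}$ of $E_{\rm SD}=\Delta+\lambda e_{\rm SD}$. The same argument
applies to $E_{\rm CD}=\Delta+\lambda e_{\rm CD}$ at small $\eta$.

For small $\lambda$ and $\lambda^a\le\eta\le\eta_0$, the full many-body problem
thus has the following properties.

(i) The SDE does not collapse. It carries at least a fraction
$Z_0-O(\lambda^{2a})$ of the strength, and it lies at least
$\beta_0\lambda n_d$ below the SPE band. This separation exceeds the width
$\lambda^{1+2a}$ of the window containing the line by a factor of order
$\lambda^{-a}$ or more. Any collapse point below $\eta_0$ must lie at
$\eta<\lambda^a$, and so moves to zero at high density.

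(ii) At small $\eta$ the SDE exhausts the spin spectrum up to a fraction
$O(\Lambda^{-2})$. From Eqs.~(\ref{modes}) and (\ref{band}), with
$k_1^2=\pi N_s[1+O(\eta)]$,
\begin{equation}
\beta^*=\frac{e^2}{\varepsilon_s\sqrt{\pi N_s}}
\left[\ln\frac1\eta+O(1)\right].
\label{beta}
\end{equation}
The leading term does not depend on the shape of the wells. It falls with
density at fixed $\eta$, but it {\it rises} when $\eta$ is lowered at fixed
density. The fixed-sample scan of Ref.~\cite{tds} changes both variables
together and does not separate these two trends.

(iii) At small $\eta$ the depolarization parameter is
\begin{equation}
\alpha^*=\frac{4\pi e^2}{\varepsilon_s}\int dz
\left[\int_{-\infty}^z\phi_1\phi_2\,dz'\right]^2+O(\lambda/\Lambda).
\end{equation}
The leading term is $\lambda u_{12,12}(0)$, the standard electrostatic
value~\cite{afs}. It contains neither $N_s$ nor $\eta$ explicitly, in line with
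the insensitivity found numerically in Ref.~\cite{tds}.

These conclusions have definite limits. They concern a clean system at zero
temperature and zero wavevector transfer, with finitely many subbands and a
short-distance regularization. The regularization enters the limiting spectrum
only through the common shift $\mathcal E_H$. The exponent $a$ is small and the
constants have not been evaluated, so no quantitative claim is made for the
samples of Ref.~\cite{decca}, where $r_s\approx1$ near the reported collapse.
Nothing is proved for $\eta<\lambda^a$. That range contains the limit
$N_s\to\infty$ in a fixed structure, and we expect screening to cut off the
logarithm in Eq.~(\ref{beta}) there.

In summary, the exact intersubband Raman spectra of a dense DQW are given by the
ladder operator, with an error bound that includes every self-energy and vertex
correction and holds in the thermodynamic limit. The absence of an abrupt
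collapse, which Ref.~\cite{tds} found numerically within the TDLDA, is a
property of the many-body problem itself at every fixed occupancy $\eta<1$ once
$r_s$ is small enough. A heavily filled second subband is therefore not
sufficient to cancel the excitonic shift. An explanation of the experiment must
rely on intermediate coupling or on physics outside the clean model.

\end{document}
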